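\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pe}{\mathcal P^{\epsilon}}

\begin{document}

\title[$\epsilon$-cumulants by inclusion--exclusion]
{$\epsilon$-independence and $\epsilon$-cumulants\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard, Patras and Speicher proved that $\epsilon$-independence, a
mixture of classical and free independence, amounts to the vanishing of mixed
$\epsilon$-cumulants. We give a short proof of their theorem in full generality.
Both implications are read off from one inclusion--exclusion identity for
moments of centered products. No lattice structure, and no formula for cumulants
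with units or products as arguments, is needed.
\end{abstract}

\maketitle

\section{Introduction}

M\l{}otkowski's $\epsilon$-independence \cite{Mlo} allows one to decide, for
each pair in a family of algebras, whether that pair is to be classically or
freely independent. Speicher and Wysocza\'nski \cite{SW} expressed the mixed
moments of such a family through free cumulants. Ebrahimi-Fard, Patras and
Speicher \cite{EPS} then defined $\epsilon$-cumulants and characterized
$\epsilon$-independence by the vanishing of the mixed ones, extending Speicher's
characterization of freeness \cite{Sp}. The difficulty in this theorem is that
independence only speaks about centered variables in reduced position, while the
cumulants have to vanish on arbitrary mixed arguments. The proof in \cite{EPS}
follows the standard one for freeness \cite[Lecture~11]{NS}. It centers the
arguments by means of a lemma on cumulants containing a unit, and it merges them
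by means of a formula for cumulants of products. To get that formula, it shows
that $\epsilon$-noncrossing partitions form a lattice, embeds one such lattice
as an interval in another, and appeals to M\"obius inversion. The proof of the
moment formula in \cite{SW}, written for $\epsilon_{ii}=0$, builds a functional
on a free product, and needs the same two facts about free cumulants to see that
it is well defined. In the recent work of Gilliers and Jekel \cite{GJ} a moment
formula serves as the definition of a more general independence, and the link
with $\epsilon$-independence is made by quoting \cite{SW}.

In the proof below, centering and merging take place only inside a moment, and
the arguments of a cumulant are never centered or multiplied. After commuting
the variables $a_1,\dots,a_n$ suitably, we collect neighbors from the same
algebra into products $b_1,\dots,b_m$. If the mixed cumulants of length less
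than $n$ vanish and $m\geq2$, then inclusion--exclusion gives
\[
  k_\epsilon(a_1,\dots,a_n)
  =\phi\big((b_1-\phi(b_1))\cdots(b_m-\phi(b_m))\big),
\]
and the right-hand side is one of the moments which $\epsilon$-independence
declares to be zero.

Expanding a centered product by inclusion--exclusion is a known device. We take
it from the proof of asymptotic freeness of independent GUE matrices in
\cite[Chapter~1]{MS}, where it is applied to pairings in order to deduce
freeness from a known moment formula. The point here is that it also gives the
harder, converse implication. Of the remaining ingredients,
Lemma~\ref{lem:split} adapts the restriction argument of \cite{EPS},
Lemma~\ref{lem:isolate} extends an observation on singletons in \cite{SW}, and
the rearrangement of a word into reduced form appears in both papers. We prove
everything that the theorem requires.

\medskip

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:part} recalls
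$\epsilon$-noncrossing partitions and proves two facts about them.
Section~\ref{sec:sieve} contains the inclusion--exclusion identity, and
Section~\ref{sec:main} derives the theorem from it.

\section{Preliminaries}
\label{sec:prelim}

Let $A$ be an associative unital algebra over a field $\mathbb K$, let
$\phi:A\to\mathbb K$ be linear with $\phi(1)=1$, and let $(A_i)_{i\in I}$ be
subalgebras containing the unit of $A$. We put $a^\circ:=a-\phi(a)1$ and
$[n]:=\{1,\dots,n\}$. Fix a symmetric matrix $(\epsilon_{ij})_{i,j\in I}$ with
entries in $\{0,1\}$; its diagonal is arbitrary. A word $(i_1,\dots,i_m)\in I^m$
is \emph{reduced} if, whenever $k<l$ and $i_k=i_l$, there is $p$ with $k<p<l$,
$i_p\neq i_k$ and $\epsilon_{i_pi_k}=0$. (Reduced words of length $m$ form the
set called $I_m^\epsilon$ in \cite{EPS,SW}.)

\begin{defn}
The $A_i$ are \emph{$\epsilon$-independent} if $A_i$ commutes with $A_j$
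whenever $i\neq j$ and $\epsilon_{ij}=1$, and if $\phi(c_1\cdots c_m)=0$ whenever
$m\geq1$, the word $(i_1,\dots,i_m)$ is reduced, and $c_j\in A_{i_j}$ satisfies
$\phi(c_j)=0$ for every $j$.
\end{defn}

A \emph{decorated set} is a finite totally ordered set $X$ with a map
$d:X\to I$. Subsets inherit the order and the decoration. A \emph{tuple} on $X$
is a family $\mathbf a=(a_x)_{x\in X}$ with $a_x\in A_{d(x)}$. The decoration is
part of the data, and the tuple is \emph{mixed} if $d$ is not constant. For
$Y\subset X$, we write $\mathbf a_{|Y}$ for the subtuple on $Y$ and $a_Y$ for the
product of its entries in increasing order, with $a_\emptyset=1$.

The partition of $X\neq\emptyset$ with one block is $\hat1_X$. For a partition
$\Gamma$ of $X$, the notation $\Gamma\leq\ker d$ means that $d$ is constant on
each block. We say that $\Gamma$ \emph{isolates} a subset $Y$ if $Y$ is a union
of blocks; these blocks then form a partition $\Gamma_{|Y}$ of $Y$.

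\section{$\epsilon$-noncrossing partitions}
\label{sec:part}

The next two definitions are those of \cite{EPS}, except that our points keep
their names instead of being renumbered after each step.

\begin{defn}
The following operations may be applied to a partition of a decorated set.
\begin{itemize}
\item \emph{Exchange:} reverse the order of two neighboring points $x,y$ with
$\epsilon_{d(x)d(y)}=1$, provided that they differ in decoration or lie in
different blocks. Each point keeps its decoration and its block.
\item \emph{Deletion:} remove a block which is an interval in the current order.
\end{itemize}
A \emph{trivialization} is a finite sequence of these operations which removes
all points. A partition is \emph{$\epsilon$-noncrossing} if it has a
trivialization, and $\Pe(X)$ denotes the set of such partitions of $X$.
\end{defn}

\begin{defn}
The \emph{$\epsilon$-cumulants} $k_\epsilon(\mathbf a)$ of nonempty tuples are
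determined by
\begin{equation}\label{eq:mc}
  \phi(a_X)=\sum_{\Gamma\in\Pe(X)}k_\epsilon^\Gamma(\mathbf a),
  \qquad
  k_\epsilon^\Gamma(\mathbf a):=\prod_{V\in\Gamma}k_\epsilon(\mathbf a_{|V}).
\end{equation}
\end{defn}

Since $\hat1_X\in\Pe(X)$, this is a recursion on $|X|$. The equation also holds
for $X=\emptyset$, where the empty partition contributes $1$.

\begin{lem}\label{lem:split}
Suppose that $\Gamma$ isolates an interval $B$ of $X$. Then $\Gamma$ is
$\epsilon$-noncrossing if and only if $\Gamma_{|B}$ and $\Gamma_{|X\setminus B}$
both are.
\end{lem}

\begin{proof}
Let $Y$ be $B$ or $X\setminus B$. In a trivialization of $\Gamma$, keep only the
exchanges of two points of $Y$ and the deletions of blocks in $Y$. The other
operations affect neither the points of $Y$ nor their order, so we obtain a
trivialization of $\Gamma_{|Y}$. Conversely, as $B$ is an interval, a
trivialization of $\Gamma_{|B}$ can be carried out inside $X$. It leaves
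$\Gamma_{|X\setminus B}$, which we trivialize next.
\end{proof}

A \emph{cutting} of $X$ is a decomposition into nonempty intervals
$B_1<\dots<B_m$, with $m\geq1$. It is \emph{reduced} if $d$ has a constant value
$i_j$ on each $B_j$ and the word $(i_1,\dots,i_m)$ is reduced.

\begin{lem}\label{lem:isolate}
Every $\Gamma\in\Pe(X)$ with $\Gamma\leq\ker d$ isolates at least one interval
of any given reduced cutting of $X$.
\end{lem}

\begin{proof}
Call two points a \emph{link} if they lie in the same block of $\Gamma$ but in
different intervals of the cutting. Suppose that no interval is isolated, so
that every interval contains an endpoint of a link. Choose a link $x<y$ with as
few points between $x$ and $y$ as possible, and put $i:=d(x)=d(y)$. The cutting
being reduced, one of its intervals lies strictly between $x$ and $y$ and has a
decoration $j\neq i$ with $\epsilon_{ij}=0$. Take a link $\{u,v\}$ with $u$ in
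that interval. Then $d(u)=d(v)=j$, so $v\neq x,y$, and by minimality $v$ is not
between $x$ and $y$. Hence
\[
  x<u<y<v\qquad\text{or}\qquad v<x<u<y .
\]
Points decorated by $i$ and by $j$ are never exchanged with each other. This
alternating pattern therefore persists as long as the block of $x,y$ and the
block of $u,v$ are both present, and it prevents either from being an interval.
So neither of the two can be deleted first, contradicting $\Gamma\in\Pe(X)$.
\end{proof}

\section{Moments of centered products}
\label{sec:sieve}

The following identity requires neither independence nor commutation.

\begin{prop}\label{prop:sieve}
Let $\mathbf a$ be a tuple on $X$, let $B_1<\dots<B_m$ be a cutting, and put
$b_j:=a_{B_j}$. Then
\begin{equation}\label{eq:sieve}
  \phi(b_1^\circ\cdots b_m^\circ)
  =\sum_{\substack{\Gamma\in\Pe(X)\\ \Gamma\text{ isolates no }B_j}}
   k_\epsilon^\Gamma(\mathbf a).
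\end{equation}
\end{prop}

\begin{proof}
For $S\subset[m]$ put $Y_S:=X\setminus\bigcup_{j\in S}B_j$. By repeated use of
Lemma~\ref{lem:split}, choosing $\Gamma\in\Pe(X)$ which isolates all the $B_j$
with $j\in S$ is the same as choosing, independently, an element of $\Pe(Y_S)$
and an element of $\Pe(B_j)$ for each $j\in S$. Thus \eqref{eq:mc} gives
\[
  \phi(a_{Y_S})\prod_{j\in S}\phi(b_j)
  =\sum_{\substack{\Gamma\in\Pe(X)\\
     \Gamma\text{ isolates }B_j\text{ for all }j\in S}}
   k_\epsilon^\Gamma(\mathbf a).
\]
Multiply by $(-1)^{|S|}$ and sum over $S$. On the left we get the expansion of
$\phi(b_1^\circ\cdots b_m^\circ)$. On the right, a partition isolating exactly
$r$ of the intervals gets the coefficient $\sum_s(-1)^s\binom rs$, which is $1$
for $r=0$ and $0$ otherwise.
\end{proof}

\section{Independence and mixed cumulants}
\label{sec:main}

We can now prove the main theorem of \cite{EPS}.

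\begin{thm}\label{thm:main}
Assume that $A_i$ commutes with $A_j$ whenever $i\neq j$ and $\epsilon_{ij}=1$.
For any choice of the diagonal entries $\epsilon_{ii}$, these two conditions are
equivalent:
\begin{itemize}
\item[(i)] the family $(A_i)_{i\in I}$ is $\epsilon$-independent;
\item[(ii)] $k_\epsilon(\mathbf a)=0$ for every mixed tuple $\mathbf a$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii), and let $\mathbf a$ be a tuple of centered elements whose decoration
is a reduced word. Cut $X$ into single points, so that the left-hand side of
\eqref{eq:sieve} is $\phi(a_X)$. By Lemma~\ref{lem:isolate}, every partition on
the right-hand side has a block on which $d$ is not constant, and therefore
contributes zero. This proves (i).

Assume (i). Let $\mathbf a$ be a mixed tuple on $X$, and suppose by induction
that all shorter mixed tuples have zero cumulant. (For $|X|=2$ there are none.)
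Then
\begin{equation}\label{eq:ind}
  k_\epsilon^\Gamma(\mathbf a)=0
  \quad\text{unless}\quad \Gamma=\hat1_X\ \text{ or }\ \Gamma\leq\ker d .
\end{equation}

\emph{Step 1: rearrangement.} By \eqref{eq:mc} and \eqref{eq:ind},
\[
  k_\epsilon(\mathbf a)=\phi(a_X)
  -\sum_{\substack{\Gamma\in\Pe(X)\\ \Gamma\leq\ker d}}
   k_\epsilon^\Gamma(\mathbf a),
\]
and the same holds for every reordering of $X$. Swap two neighbors $x,y$ with
$d(x)\neq d(y)$ and $\epsilon_{d(x)d(y)}=1$. This preserves $a_X$, because $a_x$
and $a_y$ commute. It preserves $\Pe(X)$, because it is a reversible exchange for
every partition. It also preserves the order inside each block of a partition
$\Gamma\leq\ker d$. So it does not change $k_\epsilon(\mathbf a)$.

Use such swaps to minimize the number $m$ of maximal intervals $B_1<\dots<B_m$ on
which $d$ is constant, and let $i_j$ be the decoration of $B_j$. This cutting is
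reduced. Otherwise there would be $k<l$ with $i_k=i_l$ and $\epsilon_{i_pi_k}=1$
for all $k<p<l$ such that $i_p\neq i_k$. Taking $l-k$ minimal, we would have
$i_p\neq i_k$ for all $k<p<l$, and we could lower $m$ by moving $B_k$ next to
$B_l$.

\emph{Step 2: inclusion--exclusion.} Apply \eqref{eq:sieve} to this cutting. By
Lemma~\ref{lem:isolate}, no partition $\Gamma\leq\ker d$ occurs in the sum. The
partition $\hat1_X$ does occur, since $\mathbf a$ is mixed and so $m\geq2$. Hence
\eqref{eq:ind} yields
\[
  k_\epsilon(\mathbf a)=\phi(b_1^\circ\cdots b_m^\circ).
\]
The elements $b_j^\circ\in A_{i_j}$ are centered and $(i_1,\dots,i_m)$ is
reduced, so the right-hand side is zero by (i).
\end{proof}

\begin{rmk}
It is enough to check (ii) on generators. Suppose that $G_i$ generates $A_i$ as
a unital algebra, and that $k_\epsilon(\mathbf a)=0$ for all mixed tuples with
$a_x\in G_{d(x)}$. The centered elements of $A_i$ are spanned by the $b^\circ$,
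where $b$ is a nonempty product of elements of $G_i$. For such products along a
reduced word, \eqref{eq:sieve} and Lemma~\ref{lem:isolate} give
$\phi(b_1^\circ\cdots b_m^\circ)=0$, so (i) holds. For freeness this is
well known; see \cite[Lecture~11]{NS}.
\end{rmk}

As in \cite{EPS}, the theorem yields the moment formula of \cite{SW}, with an
arbitrary diagonal.

\begin{cor}
If the $A_i$ are $\epsilon$-independent, then for every tuple $\mathbf a$ on $X$,
\[
  \phi(a_X)=\sum_{\substack{\Gamma\in\Pe(X)\\ \Gamma\leq\ker d}}\
  \prod_{V\in\Gamma}k_\epsilon(\mathbf a_{|V}).
\]
The factor of a block decorated by $i$ is a free cumulant if $\epsilon_{ii}=0$
and a classical cumulant if $\epsilon_{ii}=1$.
\end{cor}

\begin{proof}
The formula is \eqref{eq:mc} with the terms that vanish by
Theorem~\ref{thm:main} removed. Let $V$ have constant decoration $i$. If
$\epsilon_{ii}=0$, no exchange is possible, and $\Pe(V)$ consists of the
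partitions which can be emptied by deleting intervals, namely the noncrossing
ones. If $\epsilon_{ii}=1$, any block can be made an interval by exchanges with
points of other blocks, so $\Pe(V)$ contains all partitions. On $A_i$, the
recursion \eqref{eq:mc} is thus the one defining free, respectively classical,
cumulants.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EPS}
K.~Ebrahimi-Fard, F.~Patras and R.~Speicher,
\emph{$\epsilon$-noncrossing partitions and cumulants in free probability},
Int. Math. Res. Not. IMRN \textbf{2018}, no.~23, 7156--7170; arXiv:1612.02671.

\bibitem{GJ}
N.~Gilliers and D.~Jekel,
\emph{Bigraph independence: a mixture of the five natural independences},
preprint (2026), arXiv:2601.15215.

\bibitem{MS}
J.~A.~Mingo and R.~Speicher,
\emph{Free Probability and Random Matrices},
Fields Institute Monographs 35, Springer, 2017.

\bibitem{Mlo}
W.~M\l{}otkowski,
\emph{$\Lambda$-free probability},
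Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{7} (2004), 27--41.

\bibitem{NS}
A.~Nica and R.~Speicher,
\emph{Lectures on the Combinatorics of Free Probability},
London Math. Soc. Lecture Note Series 335, Cambridge University Press, 2006.

\bibitem{Sp}
R.~Speicher,
\emph{Multiplicative functions on the lattice of non-crossing partitions and
free convolution},
Math. Ann. \textbf{298} (1994), 611--628.

\bibitem{SW}
R.~Speicher and J.~Wysocza\'nski,
\emph{Mixtures of classical and free independence},
Arch. Math. \textbf{107} (2016), 445--453; arXiv:1603.08758.

\end{thebibliography}

\end{document}
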